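\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\Nt}{\widetilde{\mathcal N}}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\B}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Poisson--Dirichlet and regularity problems]{Short proofs of the Poisson--Dirichlet estimate and of the $L^p$ regularity theorem for Dahlberg--Kenig--Pipher operators}
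\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of two theorems of Mourgoglou, Poggi and Tolsa. The first says that, in a domain with Ahlfors regular boundary, the $L^{p'}$ Dirichlet problem is solvable exactly when the Poisson--Dirichlet problem with Carleson data is. We obtain it by dominating the Poisson solution pointwise by one solution of the homogeneous equation. The second says that, for a Dahlberg--Kenig--Pipher operator in a bounded domain with uniformly rectifiable boundary, the $L^{p'}$ Dirichlet problem for the adjoint implies the $L^p$ regularity problem. We obtain it by integrating by parts in the domain itself. No corona decomposition, and no solvability theorem in Lipschitz domains, is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $L=-\dv A\nabla$ be a real elliptic operator in a domain $\Omega\subset\R^{n+1}$ with rough boundary. Mourgoglou, Poggi and Tolsa \cite{MPT} showed that non-tangential estimates for the Dirichlet problem are equivalent to such estimates for the Poisson--Dirichlet problem
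\begin{equation}\label{eq.poisson}
Lw=H-\dv F\quad\text{in }\Omega,\qquad w=g\quad\text{on }\partial\Omega .
\end{equation}
They used this to solve the regularity problem for Dahlberg--Kenig--Pipher (DKP) operators in domains with uniformly rectifiable boundary.

We prove both results again, in the same generality. Apart from textbook real analysis and elliptic theory, we quote only the two geometric lemmas of David and Semmes, which are also inputs to \cite{MPT}.

\subsection{Definitions and main results}

Throughout, $n\ge2$, $\Sigma=\partial\Omega$, $\sigma=\mathcal H^n|_\Sigma$, $\delta=\dist(\cdot,\Sigma)$ and $S(x,r)=\Sigma\cap B(x,r)$. We assume that $\Sigma$ is $n$-Ahlfors regular, meaning that $\sigma(S(\xi,r))\approx r^n$ for $\xi\in\Sigma$ and $0<r\le\diam\Sigma$. We also assume that $\Omega$ is bounded or $\Sigma$ is unbounded. The matrix $A$ is real and measurable, with $A\zeta\cdot\zeta\ge\lambda|\zeta|^2$ and $|A|\le\lambda^{-1}$. We write $L^*=-\dv A^T\nabla$.

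Fix $\alpha>0$ and $\kappa\in(0,1/2]$, and put
\[
\gamma(\xi)=\{x\in\Omega:|x-\xi|<(1+\alpha)\delta(x)\},\qquad B_x=B(x,\kappa\delta(x)).
\]
Let $m_{q,U}(h)=(\fint_U|h|^q)^{1/q}$, with the essential supremum when $q=\infty$. For a function $h$ and a measure $\mu$ in $\Omega$, define
\begin{align*}
\N h(\xi)&=\sup_{\gamma(\xi)}|h|,& \Nt_qh(\xi)&=\sup_{x\in\gamma(\xi)}m_{q,B_x}(h),\\
\C\mu(\xi)&=\sup_{r>0}r^{-n}\mu(B(\xi,r)\cap\Omega),& \C_qh&=\C\big(m_{q,B_x}(h)\,dx\big).
\end{align*}
We call $\mu$ a Carleson measure if $\C\mu$ is bounded. The symbol $\|\cdot\|_p$ denotes the norm of $L^p(\sigma)$.

\begin{definition}
Let $1<p<\infty$, and let $u_g$ be the solution of $Lu=0$ with boundary values $g\in C_c(\Sigma)$. The problem $(\mathrm D^L_{p'})$ is \emph{solvable} if $\|\N u_g\|_{p'}\le C\|g\|_{p'}$ for all such $g$.

A function $G\ge0$ is a \emph{Haj\l asz gradient} of $f$ if $|f(\xi)-f(\zeta)|\le|\xi-\zeta|(G(\xi)+G(\zeta))$ for all $\xi,\zeta$ outside a $\sigma$-null set. For bounded $\Omega$, the problem $(\mathrm R^L_p)$ is \emph{solvable} if $\|\Nt_2(\nabla u_f)\|_p\le C\|G\|_p$ for every $f\in\Lip(\Sigma)$ and every Haj\l asz gradient $G$ of $f$.
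\end{definition}

\subsubsection{The Poisson--Dirichlet problem}
Put $2^*=\frac{2(n+1)}{n-1}$ and $2_*=\frac{2(n+1)}{n+3}$. Call $(q_0,q_1,q_2)$ \emph{admissible} if it equals $(2^*,2_*,2)$, or if $q_0=\infty$, $q_1>\frac{n+1}2$ and $q_2>n+1$.

\begin{theorem}\label{thm.poisson}
For $1<p<\infty$ the following are equivalent, with quantitative control of the constants.
\begin{enumerate}
\item[(a)] $(\mathrm D^L_{p'})$ is solvable.
\item[(b)] For every admissible triple, $g\in C_c(\Sigma)$ and $H,F\in L^\infty_c(\Omega)$, the solution $w$ of \eqref{eq.poisson} satisfies
\begin{equation}\label{eq.PD}
\|\Nt_{q_0}w\|_{p'}\lesssim\|\C_{q_1}(\delta H)\|_{p'}+\|\C_{q_2}F\|_{p'}+\|g\|_{p'} .
\end{equation}
\item[(c)] Estimate \eqref{eq.PD} holds for the triple $(2^*,2_*,2)$ when $g=0$ and $H=0$.
\end{enumerate}
In that case $w$ is the only weak solution in $C(\overline\Omega)\cap W^{1,2}_{\rm loc}(\Omega)$ with $\Nt_{q_0}w\in L^{p'}(\sigma)$.
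\end{theorem}

This contains \cite[Theorem 1.11 and Remark 1.13]{MPT} and the equivalence of (a), (b) and (c) in \cite[Theorem 1.22]{MPT}. We do not revisit the further reformulations (d)--(h) listed there.

The proof in \cite{MPT} divides the Green potential into four regions. It uses the self-improvement of the weak reverse H\"older inequality for the Poisson kernel, boundary H\"older decay and tent spaces. We instead split the data along Whitney cubes and apply the maximum principle to each piece. This bounds $w$ by a single solution $u_a$, to which hypothesis (a) applies directly.

\subsubsection{The regularity problem for DKP operators}
The matrix $A$ is \emph{DKP} if it is locally Lipschitz in $\Omega$ and
\[
\esssup_{B(x,\delta(x)/2)}\big(\delta|\nabla A|^2\big)\,dx\quad\text{is a Carleson measure.}
\]

\begin{theorem}\label{thm.reg}
Let $\Omega$ be bounded, let $\Sigma$ be uniformly $n$-rectifiable, let $A$ be DKP, and let $1<p<\infty$. If $(\mathrm D^{L^*}_{p'})$ is solvable, then so is $(\mathrm R^L_p)$. The constant depends only on $n,p,\lambda,\alpha,\kappa$ and the constants in the hypotheses.
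\end{theorem}

This is \cite[Theorem 1.33]{MPT}. The corkscrew condition assumed there plays no role in either of our proofs.

The original argument builds a corona decomposition into Lipschitz subdomains with small constants. In each subdomain it applies the theorem of Dindo\v s, Pipher and Rule \cite{DPR} and the localization theorem of Kenig and Pipher.

We replace all of this by an explicit extension. We take a smooth extension $\Phi$ of Lipschitz data and a smooth distance function $D$, and choose a scalar function $b$ so that the flux of $v=\Phi-bD$ is tangent to the level sets of $D$, up to a Carleson error. Such a field is divergence free up to an error $E$ of the same kind. After duality only $\int E\cdot\nabla w$ remains, where $w$ is a positive supersolution, and one test function bounds this integral.

\subsection{Historical remarks and related results}

The Dirichlet problem for DKP operators goes back to Kenig and Pipher \cite{KP01}. The regularity problem was solved for small constants in \cite{DPR}. Large constants were reached independently in \cite{MPT} and, above Lipschitz graphs, in \cite{DHP}. The proof in \cite{MPT} builds on the treatment of the Laplacian in \cite{MT}.

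The closest earlier simplification is Feneuil's \cite{Fen}. It treats the half-space by duality and integration by parts, after a change of variables and a perturbation theorem. We know of no proof of Theorem \ref{thm.reg} in rough domains other than that of \cite{MPT}. Poisson estimates of the type \eqref{eq.PD} appear in the ball in \cite{KP95} and in uniform domains in \cite{DFM}. Mand\^o \cite{Man} extends the equivalence to boundaries of mixed dimension, using characterizations of the Dirichlet problem by elliptic measure and the Green function.

Several ingredients below are borrowed.
\begin{itemize}
\item Dualizing against a Poisson problem, and the idea of an almost elliptic extension, come from \cite{KP95,MT,MPT}. For the duality itself see also \cite{HR}.
\item Lemma \ref{lm.dom} imitates the comparison of the Green function with elliptic measure in \cite{CFMS}.
\item Recovering $u_g$ from Poisson problems is an idea found in \cite{MZ,MP}.
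\item Smooth distances to uniformly rectifiable sets are studied in \cite{DEM,FLM}. Extensions with square function bounds on the Hessian are built in \cite{AMV}. We need only the Lipschitz case, which we prove.
\item Integration by parts against the distance is the method of \cite{KP01}. Testing with a power of a supersolution is Moser's device.
\item Lipschitz truncation is classical. Atomic decompositions of Haj\l asz functions are applied to the regularity problem in \cite{GMT}.
\end{itemize}

\subsection{Outline}
Section \ref{s.prelim} collects standard facts, and Section \ref{s.poisson} proves Theorem \ref{thm.poisson}. Section \ref{s.overview} reduces Theorem \ref{thm.reg} to a local estimate. Sections \ref{s.smooth} and \ref{s.ext} construct the extension, and Section \ref{s.local} proves the local estimate.

\section{Preliminaries}\label{s.prelim}

Implicit constants depend only on the parameters in the statement being proved. We write $M$ for the uncentered Hardy--Littlewood maximal operator on $\Sigma$. Integrals in $dx$ are taken over subsets of $\Omega$.

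\subsection{Geometric preliminaries}

The shadow $S_x=\{\xi:x\in\gamma(\xi)\}=S(x,(1+\alpha)\delta(x))$ has measure $\sigma(S_x)\approx\delta(x)^n$, because $\delta\le\diam\Sigma$ in $\Omega$.

Fix a Whitney decomposition of $\Omega$ into cubes $I$. Let $x_I$ be the center of $I$, let $\delta_I=\delta(x_I)$, and let $\xi_I\in\Sigma$ be a point nearest to $x_I$. We arrange that $\delta_I\lesssim\diam I\le\kappa\delta_I/10$. Then $I\subset B_x$ for all $x\in I$.

An $n$-Ahlfors regular set $\Gamma\subset\R^d$ is \emph{uniformly rectifiable} if, for $z\in\Gamma$ and $r\le\diam\Gamma$, a fixed proportion of $\Gamma\cap B(z,r)$ lies in the image of an $n$-dimensional ball of radius $r$ under a map with controlled Lipschitz constant. For $B=B(z,r)$, taking infima over $n$-planes $P$, set
\begin{align*}
\beta_\Gamma(z,r)&=\inf_P\,r^{-n-1}\int_{\Gamma\cap B}\dist(y,P)\,d\mathcal H^n(y),\\
b\beta_\Gamma(z,r)&=\inf_P\,r^{-1}\Big(\sup_{\Gamma\cap B}\dist(\cdot,P)+\sup_{P\cap B}\dist(\cdot,\Gamma)\Big).
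\end{align*}
The geometric lemma \cite{DS91} and the bilateral weak geometric lemma \cite[Part I, Theorem 2.4]{DS93} hold in any codimension. They state that, for uniformly rectifiable $\Gamma$, $z_0\in\Gamma$, $R\le\diam\Gamma$ and $\ep>0$,
\begin{equation}\label{eq.DS}
\int_0^R\!\!\int_{\Gamma\cap B(z_0,R)}\big(\beta_\Gamma(z,r)^2+\one_{\{b\beta_\Gamma(z,r)>\ep\}}\big)\,d\mathcal H^n(z)\frac{dr}r\le C_\ep R^n .
\end{equation}

\subsection{Carleson's inequality}

\begin{lemma}\label{lm.carleson}
For a Borel function $h\ge0$ and a Radon measure $\mu$ in $\Omega$, we have $\int h\,d\mu\lesssim\int_\Sigma\N h\;\C\mu\,d\sigma$. In particular, if $\mu$ is a Carleson measure and $B$ is a ball centered on $\Sigma$, then
\begin{equation}\label{eq.carleson}
\int_Bh\,d\mu\lesssim\int_{\Sigma\cap CB}\N h\,d\sigma .
\end{equation}
\end{lemma}

\begin{proof}
Let $K\subset\{h>t\}$ be compact. Choose points $x_j\in K$ so that the balls $B_j=B(x_j,(1+\alpha)\delta(x_j))$ are disjoint and the balls $5B_j$ cover $K$. The shadows $S_{x_j}$ are disjoint subsets of $\{\N h>t\}$, and $\mu(5B_j)\lesssim\sigma(S_{x_j})\inf_{S_{x_j}}\C\mu$. Hence $\mu\{h>t\}\lesssim\int_{\{\N h>t\}}\C\mu\,d\sigma$, and we integrate in $t$. For \eqref{eq.carleson}, note that $\N(h\one_B)$ vanishes off $(2+\alpha)B$.
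\end{proof}

\subsection{Elliptic PDE preliminaries}

We use the maximum principle and the inequalities of Caccioppoli, Harnack and Moser without comment. For these and the facts below, see \cite[Chapter 8]{GT} and \cite{HKM}.

Let $Y$ be the completion of $C_c^\infty(\Omega)$ for the norm $\|\nabla\cdot\|_{L^2}$. It equals $W^{1,2}_0(\Omega)$ if $\Omega$ is bounded. For $H\in L^{2_*}$ and $F\in L^2$ there is a unique $w\in Y$ with $Lw=H-\dv F$, and
\begin{equation}\label{eq.energy}
\|w\|_{L^{2^*}(\Omega)}\lesssim\|H\|_{L^{2_*}(\Omega)}+\|F\|_{L^2(\Omega)} .
\end{equation}
If $H,F\in L_c^\infty(\Omega)$, then $w$ is continuous on $\overline\Omega$ and vanishes on $\Sigma$ and at infinity. The solution of \eqref{eq.poisson} is $u_g$ plus this function.

We have $u_g(x)=\int g\,d\omega^x$, where $\omega^x$ is elliptic measure. If $\tilde g$ is a compactly supported Lipschitz extension of $g$, then $u_g-\tilde g\in Y$. Finally, Bourgain's estimate \cite[Lemma 11.21]{HKM} gives
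\begin{equation}\label{eq.bourgain}
\omega^x(S(\xi,2r))\gtrsim1\qquad\text{for }\xi\in\Sigma,\ r>0,\ x\in\Omega\cap B(\xi,r).
\end{equation}

\section{The Poisson--Dirichlet problem}\label{s.poisson}

\subsection{A pointwise bound}

Fix an admissible triple and data as in Theorem \ref{thm.poisson}(b). For each Whitney cube put
\[
m_I=\delta_I\big(m_{q_1,I}(\delta H)+m_{q_2,I}(F)\big),
\]
and choose a continuous $\psi_I$ with $\one_{S(\xi_I,4\delta_I)}\le\psi_I\le\one_{S(\xi_I,5\delta_I)}$. Only finitely many $m_I$ are nonzero, so
\[
a=|g|+\sum_Im_I\psi_I\in C_c(\Sigma).
\]

\begin{lemma}\label{lm.dom}
For every $x\in\Omega$ we have $m_{q_0,B_x}(w)\lesssim u_a(x)$.
\end{lemma}

\begin{proof}
Write $w=u_g+\sum_Iw_I$, where $w_I\in Y$ solves $Lw_I=H\one_I-\dv(F\one_I)$. Harnack's inequality gives $|u_g|\lesssim u_{|g|}(x)$ on $B_x$. So it suffices to show that $m_{q_0,B_x}(w_I)\lesssim m_Iu_{\psi_I}(x)$.

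We first note that
\begin{equation}\label{eq.wI}
\|w_I\|_{L^{q_0}(\Omega)}\lesssim|I|^{1/q_0}m_I .
\end{equation}
For $q_0=2^*$ this is \eqref{eq.energy}. The case $q_0=\infty$ follows from that one by local boundedness on balls of radius $\delta_I$ \cite[Theorems 8.17 and 8.25]{GT}.

Let $B^I$ be the closed ball with center $x_I$ and radius $\delta_I/2$. Since $Lw_I=0$ off $I$, Moser's estimate and \eqref{eq.wI} give $|w_I|\lesssim m_I$ on $\partial B^I$. By \eqref{eq.bourgain}, $u_{\psi_I}\gtrsim1$ on $B^I$. The maximum principle now yields
\[
|w_I|\lesssim m_Iu_{\psi_I}\qquad\text{in }\Omega\setminus B^I .
\]
If $B_x$ misses $B^I$, we conclude by Harnack's inequality. Otherwise $\delta(x)\approx\delta_I$ and $u_{\psi_I}(x)\gtrsim1$, and we conclude by \eqref{eq.wI}.
\end{proof}

\subsection{Proof of Theorem \ref{thm.poisson}}

\emph{Proof of} (a)$\Rightarrow$(b). By Lemma \ref{lm.dom}, $\|\Nt_{q_0}w\|_{p'}\lesssim\|\N u_a\|_{p'}\lesssim\|a\|_{p'}$. To estimate $a$, take $\phi\ge0$ with $\|\phi\|_p=1$, and put
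\[
h(x)=\delta(x)^{-n}\int_{S(x,7\delta(x))}\phi\,d\sigma,\qquad d\mu=\big(m_{q_1,B_x}(\delta H)+m_{q_2,B_x}(F)\big)\,dx .
\]
Then $\N h\lesssim M\phi$ and $m_I\int\psi_I\phi\,d\sigma\lesssim\int_Ih\,d\mu$. By Lemma \ref{lm.carleson},
\[
\int\sum_Im_I\psi_I\,\phi\,d\sigma\lesssim\int_\Sigma M\phi\;\C\mu\,d\sigma\lesssim\|\C_{q_1}(\delta H)\|_{p'}+\|\C_{q_2}F\|_{p'} .
\]
This proves \eqref{eq.PD}.

\smallskip
\emph{Uniqueness.} Let $z$ be the difference of two solutions. If $\Omega$ is bounded, then $z=0$ by the maximum principle. Otherwise fix $\xi\in\Sigma$. We have $\N z\lesssim\Nt_{q_0}z\in L^{p'}$, and $R^{-1}\one_{B(\xi,2R)}dx$ is a Carleson measure. Moser's estimate at the boundary and \eqref{eq.carleson} give
\[
\sup_{B(\xi,R)\cap\Omega}|z|\lesssim R^{-n-1}\int_{B(\xi,2R)}|z|\,dx\lesssim R^{-n/p'}\|\N z\|_{p'}\longrightarrow0\qquad(R\to\infty).
\]

\smallskip
The implication (b)$\Rightarrow$(c) is trivial.

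\emph{Proof of} (c)$\Rightarrow$(a). By uniform approximation we may assume that $g$ has a compactly supported Lipschitz extension $\tilde g$. For $0<\ep<1$ put
\[
\tilde g_\ep=\tilde g\,(1-\delta/\ep)_+,\qquad F_\ep=-A\nabla\tilde g_\ep,\qquad w_\ep=u_g-\tilde g_\ep\in Y .
\]
Then $Lw_\ep=-\dv F_\ep$. Estimate (c) holds for $F_\ep$: apply it to $F_\ep\one_{\{\delta>1/j\}}$, and let $j\to\infty$ using \eqref{eq.energy} and Fatou's lemma.

If $\delta(x)\ge2\ep$, then $F_\ep=0$ on $B_x$. If $\delta(x)<2\ep$ and $\zeta\in S_x$, then $|F_\ep|\lesssim\ep^{-1}g_\ep(\zeta)$ on $B_x$. Here $g_\ep=|g|+\ep\Lip(\tilde g)\one_K$, and the compact set $K\subset\Sigma$ does not depend on $\ep$. Averaging over $\zeta\in S_x$ and using Fubini's theorem,
\[
\int_{B(\xi,r)}m_{2,B_x}(F_\ep)\,dx\lesssim\int_{S(\xi,Cr)}\frac{g_\ep(\zeta)}\ep\int_{|x-\zeta|<C\ep}\frac{dx}{|x-\zeta|^n}\,d\sigma(\zeta)\lesssim\int_{S(\xi,Cr)}g_\ep\,d\sigma .
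\]
Thus $\C_2F_\ep\lesssim Mg_\ep$. Since $u_g=w_\ep$ on $B_x$ once $2\ep\le\delta(x)$, Moser's estimate and Fatou's lemma give
\[
\|\N u_g\|_{p'}\lesssim\liminf_{\ep\to0}\|\Nt_{2^*}w_\ep\|_{p'}\lesssim\liminf_{\ep\to0}\|g_\ep\|_{p'}=\|g\|_{p'} .\qquad\square
\]

\section{Reduction of Theorem \ref{thm.reg} to a local estimate}\label{s.overview}

From now on $\Omega$ is bounded, $\Sigma$ is uniformly rectifiable and $A$ is DKP. The next proposition assumes no solvability. It is proved in Sections \ref{s.smooth}--\ref{s.local}.

\begin{proposition}\label{prop.local}
Let $B$ be a ball centered on $\Sigma$, of radius $r\le2\diam\Sigma$. Let $f$ be $1$-Lipschitz on $\Sigma$, with $|f|\le r$ and $f=0$ off $B$. Then $f$ has a $C$-Lipschitz extension $v$ to $\overline\Omega$, vanishing off $2B$, with the following property. If $0\le H\in L_c^\infty(\Omega)$, $w\in Y$ solves $L^*w=H$, and $1<q<2$, then
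\[
\Big|\int_\Omega H(u_f-v)\,dx\Big|\lesssim_q r^n\Big(r^{-n}\int_{\Sigma\cap CB}(\N w)^q\,d\sigma\Big)^{1/q}.
\]
\end{proposition}

We deduce Theorem \ref{thm.reg} from it. Fix a nonconstant $f\in\Lip(\Sigma)$ and a Haj\l asz gradient $G\in L^p(\sigma)$ of $f$.

\subsection{Step 1: Linearization}

Cones are open and $x\mapsto m_{2,B_x}(\nabla u_f)$ is continuous. So the supremum defining $\Nt_2(\nabla u_f)$ may be restricted to a countable dense subset of $\Omega$. By monotone convergence and duality, it suffices to prove that
\begin{equation}\label{eq.lin}
\sum_jm_{2,B_{x_j}}(\nabla u_f)\int_{U_j}\phi\,d\sigma\lesssim\|G\|_p .
\end{equation}
Here the $x_j\in\Omega$ are finitely many points, the $U_j\subset S_{x_j}$ are disjoint Borel sets, and $\phi\ge0$ satisfies $\|\phi\|_{p'}=1$.

Let $B_j'=B(x_j,\frac34\delta(x_j))$. The Caccioppoli and Moser inequalities give $m_{2,B_{x_j}}(\nabla u_f)\lesssim\delta(x_j)^{-n-2}\int_{B_j'}|u_f-c|$ for any constant $c$. Taking $c=f(\xi)$, we bound the left side of \eqref{eq.lin} by a multiple of
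\[
\iint k_0(\xi,y)\,|u_f(y)-f(\xi)|\,dy\,d\sigma(\xi),\qquad k_0(\xi,y)=\phi(\xi)\sum_j\frac{\one_{U_j}(\xi)\one_{B_j'}(y)}{\delta(x_j)^{n+2}} .
\]
Split this integral according to the sign of $u_f(y)-f(\xi)$. It is then enough to fix a Borel function $0\le k\le k_0$ and to show that $|\ell(f)|\lesssim\|G\|_p$, where
\[
\ell(\varphi)=\iint k(\xi,y)\big(u_\varphi(y)-\varphi(\xi)\big)\,dy\,d\sigma(\xi).
\]
The functional $\ell$ is linear, is continuous on $C(\Sigma)$, and vanishes on constants. Its kernel satisfies
\begin{equation}\label{eq.k}
k(\xi,y)\ne0\ \Longrightarrow\ |y-\xi|\lesssim\delta(y),\qquad\int k(\xi,y)\delta(y)\,dy\lesssim\phi(\xi).
\end{equation}

Put $H(y)=\int k(\xi,y)\,d\sigma(\xi)$. Then $0\le H\in L^\infty_c(\Omega)$ and
\[
\delta H\lesssim\sum_j\delta(x_j)^{-n-1}\one_{B_j'}\int_{U_j}\phi\,d\sigma .
\]
The set of $x$ for which $B_x$ meets $B_j'$ has measure $\lesssim\delta(x_j)^{n+1}$. If this set meets $B(\xi,r)$, with $\xi\in\Sigma$, then $U_j\subset B(\xi,Cr)$. Since the $U_j$ are disjoint, $\C_\infty(\delta H)\lesssim M\phi$.

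Let $w\in Y$ solve $L^*w=H$. Theorem \ref{thm.poisson} for $L^*$, with the triple $(\infty,\infty,\infty)$, gives $\|\N w\|_{p'}\lesssim1$. This is the only use of $(\mathrm D_{p'}^{L^*})$. Fix $1<q<\min(2,p')$ and set
\[
h=M\phi+\big(M((\N w)^q)\big)^{1/q},\qquad\text{so that}\quad\|h\|_{p'}\lesssim1 .
\]

\subsection{Step 2: Data supported in a ball}

Let $B$ and $r$ be as in Proposition \ref{prop.local}. We claim that
\begin{equation}\label{eq.atom}
|\ell(\varphi)|\lesssim\tau\int_{\Sigma\cap B}h\,d\sigma\qquad\text{if }\Lip\varphi\le\tau,\ |\varphi|\le\tau r\text{ and }\varphi=0\text{ off }B .
\end{equation}
We may take $\tau=1$. Let $v$ be the extension of $\varphi$ given by the proposition. Then
\[
\ell(\varphi)=\int H(u_\varphi-v)\,dy+\iint k(\xi,y)\big(v(y)-v(\xi)\big)\,dy\,d\sigma(\xi).
\]
By \eqref{eq.k}, the second integrand vanishes unless $\xi\in CB$, and the second integral is $O(\int_{\Sigma\cap CB}\phi\,d\sigma)$. Hence both terms are $O(r^n\inf_{\Sigma\cap B}h)$, which proves \eqref{eq.atom}.

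\subsection{Step 3: Lipschitz truncation}

Set $G=\infty$ on the exceptional null set in its definition. For $j\ge0$ let $\tau_j=2^{j+1}\fint_\Sigma G\,d\sigma$, and let $K_j\ne\varnothing$ be the closure of $\{G\le\tau_j\}$. The restriction of $f$ to $K_j$ is $2\tau_j$-Lipschitz. Extend it to a $2\tau_j$-Lipschitz function $f_j$ on $\Sigma$, taking $f_j=f$ once $2\tau_j\ge\Lip f$. Then
\[
f=f_0+\sum_{j\ge0}\varphi_j,\qquad\varphi_j=f_{j+1}-f_j .
\]
The sum is finite, $\Lip\varphi_j\le6\tau_j$, and $\varphi_j=0$ on $K_j$.

Take a Whitney covering of $\Sigma\setminus K_j$ by balls $B(\zeta_i,r_i)$ of bounded overlap, with $\zeta_i\in\Sigma$ and $r_i=\frac12\dist(\zeta_i,K_j)$. Take a subordinate partition of unity $\theta_i$ with $\Lip\theta_i\lesssim1/r_i$. Since $|\varphi_j|\lesssim\tau_jr_i$ on $S(\zeta_i,r_i)$, estimate \eqref{eq.atom} applies to $\theta_i\varphi_j$ with $\tau\approx\tau_j$. The series $\sum_i\theta_i\varphi_j$ converges uniformly to $\varphi_j$, so
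\[
|\ell(\varphi_j)|\lesssim\tau_j\int_{\{G>\tau_j\}}h\,d\sigma .
\]
After subtracting a constant from $f_0$, we may apply \eqref{eq.atom} to it with a ball containing $\Sigma$. As $\sum_j\tau_j\one_{\{G>\tau_j\}}\le2G$, we obtain
\[
|\ell(f)|\lesssim\fint_\Sigma G\,d\sigma\int_\Sigma h\,d\sigma+\int_\Sigma Gh\,d\sigma\lesssim\|G\|_p\|h\|_{p'}\lesssim\|G\|_p .
\]
This proves Theorem \ref{thm.reg}, granted Proposition \ref{prop.local}.\hfill$\square$

\section{A smooth distance and a smooth extension}\label{s.smooth}

We use two classes of scalar, vector or matrix functions in $\Omega$:
\begin{align*}
\E&=\{E\text{ bounded}:\ |E|^2\delta^{-1}dx\text{ is a Carleson measure}\},\\
\B&=\{b\text{ bounded and locally Lipschitz}:\ \delta\nabla b\in\E\}.
\end{align*}
Membership always includes uniform control of these bounds. We write $U\equiv V$ when $U-V\in\E$. The class $\E$ is a vector space stable under multiplication by bounded functions. The class $\B$ is stable under sums, products and composition with Lipschitz maps.

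The DKP condition applied to a ball of radius $2\delta(x)$, centered at a boundary point nearest to $x$, gives $\delta|\nabla A|\lesssim1$. Hence $A\in\B$. Also, for a ball $B$ of radius $r$ centered on $\Sigma$,
\begin{equation}\label{eq.cutoff}
r^{-1}\one_{2B}\,dx\text{ is a Carleson measure,}\qquad\text{and so}\quad(\delta/r)\one_{2B}\in\E .
\end{equation}

\begin{lemma}\label{lm.smooth}
Let $f$ be $1$-Lipschitz on $\Sigma$. There are functions $D,\Phi$, smooth in $\Omega$ and $C$-Lipschitz on $\overline\Omega$, such that
\[
D\approx\delta,\qquad|\nabla D|^2\equiv1,\qquad\Phi|_\Sigma=f,\qquad\nabla D,\nabla\Phi\in\B .
\]
\end{lemma}

We will glue together affine functions read off from the graph of $f$. To compare them, let $\Sigma_I=S(\xi_I,\delta_I)$ and define, for affine $a$,
\[
\|a\|_I=\delta_I^{-1}\fint_{\Sigma_I}|a|\,d\sigma,\qquad[a]_I=|\nabla a|+\delta_I^{-1}|a(x_I)| .
\]

\begin{lemma}\label{lm.affine}
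There is $c_0>0$ with the following property. If $a,d$ are affine, $|\nabla d|=1$, $\|d\|_I\le c_0$ and $t=\nabla a\cdot\nabla d$, then $[a-td]_I\lesssim\|a\|_I+|t|\,\|d\|_I$.
\end{lemma}

\begin{proof}
Replacing $a$ by $a-td$, we may assume that $\nabla a\perp\nabla d$. Suppose that $|\nabla a|=1$ and $\|a\|_I\le c_0$. Then half of $\Sigma_I$ lies in the set $\{|a|+|d|\le4c_0\delta_I\}$, a tube about an $(n-1)$-plane. The part of this tube in $B(\xi_I,\delta_I)$ is covered by $Cc_0^{1-n}$ balls of radius $c_0\delta_I$. So it has $\sigma$-measure $\lesssim c_0\delta_I^n$, a contradiction for small $c_0$.

By homogeneity, $|\nabla a|\le\|a\|_I/c_0$. The bound for $a(x_I)$ follows, since $|a|\le\delta_I\|a\|_I$ somewhere on $\Sigma_I$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm.smooth}]
\emph{Step 1: Good cubes.} The graph $\Gamma=\{(y,f(y)):y\in\Sigma\}\subset\R^{n+2}$ is a bi-Lipschitz image of $\Sigma$, so it is uniformly rectifiable with controlled constants. Let $\Sigma_I^*=S(x_I,3\delta_I)$, and let $P_I$ be an $n$-plane minimizing
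\[
\beta_I^0=\delta_I^{-1}\fint_{\Sigma_I^*}\dist\big((y,f(y)),P_I\big)\,d\sigma(y).
\]
Fix a small $\ep>0$, depending only on $n$ and the Ahlfors regularity constant. Call $I$ \emph{good} if $\beta_I^0<\ep$ and $b\beta_\Sigma(\xi_I,4\delta_I)<\ep$. Put $\beta_I=\beta_I^0$ for good cubes and $\beta_I=1$ for the others.

For $(\zeta,r)\in\Sigma_I\times(10\delta_I,20\delta_I)$ we have
\[
\beta_I^0\lesssim\beta_\Gamma((\zeta,f(\zeta)),r),\qquad b\beta_\Sigma(\xi_I,4\delta_I)\le5\,b\beta_\Sigma(\zeta,r).
\]
These regions have bounded overlap, and boundedly many cubes have $20\delta_I>\diam\Sigma$. Hence \eqref{eq.DS}, applied to $\Gamma$ and to $\Sigma$, gives
\begin{equation}\label{eq.pack}
\sum_{I\cap B(\xi,R)\ne\varnothing}\beta_I^2\delta_I^n\lesssim R^n\qquad(\xi\in\Sigma,\ R>0).
\end{equation}

\emph{Step 2: Affine pieces.} If $I$ is not good, let $D_I=\delta_I$ and $\Phi_I=f(\xi_I)$ be constants.

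Let $I$ be good. The affine functions of $(y,s)\in\R^{n+1}\times\R$ that vanish on $P_I$ form a two-dimensional space. Choose a basis with orthonormal gradients whose first member does not depend on $s$, and write it as $D_I(y)$, $e(y)+cs$. Thus
\[
|\nabla D_I|=1,\quad\nabla e\perp\nabla D_I,\quad|\nabla e|^2+c^2=1,\quad\fint_{\Sigma_I^*}\big(|D_I|+|e+cf|\big)\,d\sigma\le2\beta_I\delta_I .
\]
Lemma \ref{lm.affine} with $d=D_I$ and $a=e+cf(\xi_I)$ gives $|\nabla e|\lesssim\ep+|c|$. Therefore $|c|\gtrsim1$. With $\Phi_I=-e/c$ we have
\begin{equation}\label{eq.fit}
\nabla\Phi_I\perp\nabla D_I,\qquad\fint_{\Sigma_I^*}\big(|D_I|+|f-\Phi_I|\big)\,d\sigma\lesssim\beta_I\delta_I .
\end{equation}

Next let $\{a=0\}$, with $|\nabla a|=1$, be a hyperplane witnessing $b\beta_\Sigma(\xi_I,4\delta_I)<\ep$. Then $\|a\|_I\le4\ep$. The point of this hyperplane nearest to $x_I$ lies in $B(\xi_I,4\delta_I)$, hence within $4\ep\delta_I$ of $\Sigma$. So $|a(x_I)|\ge(1-4\ep)\delta_I$. Lemma \ref{lm.affine} gives $|a(x_I)-tD_I(x_I)|\lesssim\ep\delta_I$ with $|t|\le1$. Changing the sign of $D_I$ if necessary, we obtain for every cube, good or not,
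\begin{equation}\label{eq.size}
D_I(x_I)\ge\delta_I/2,\qquad[D_I]_I+[\Phi_I-f(\xi_I)]_I\lesssim1 .
\end{equation}

\emph{Step 3: Neighbors.} Write $J\sim I$ if $1.1I$ meets $1.1J$. Then $|x_I-x_J|\le\delta_I/10$, so $\Sigma_I\subset\Sigma_J^*$ and $D_J(x_I)\ge\delta_I/3$. We claim that
\begin{equation}\label{eq.nbr}
[D_J-D_I]_I+[\Phi_J-\Phi_I]_I\lesssim\beta:=\beta_I+\beta_J .
\end{equation}
This follows from \eqref{eq.size} unless both cubes are good. In that case \eqref{eq.fit} gives $\|D_I\|_I+\|D_J\|_I+\|\Phi_J-\Phi_I\|_I\lesssim\beta$.

By Lemma \ref{lm.affine}, $[D_J-tD_I]_I\lesssim\beta$ for some $t$. Comparing gradients gives $|t|=1+O(\beta)$, and comparing values at $x_I$ gives $t>0$. This bounds the first term in \eqref{eq.nbr}. For the second, apply the lemma with $d=D_I$ and $a=\Phi_J-\Phi_I$. By the orthogonality in \eqref{eq.fit}, now $t=\nabla\Phi_J\cdot(\nabla D_I-\nabla D_J)=O(\beta)$.

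\emph{Step 4: Gluing.} Take a smooth partition of unity $\theta_I$ in $\Omega$, with $\theta_I$ supported in $1.1I$ and $|\nabla^k\theta_I|\lesssim\delta_I^{-k}$ for $k=1,2$. Put
\[
D=\sum_I\theta_ID_I,\qquad\Phi=\sum_I\theta_I\Phi_I .
\]
On $I$ we have $D-D_I=\sum_{J\sim I}\theta_J(D_J-D_I)$, and likewise for $\Phi$. So \eqref{eq.nbr} gives
\[
|\nabla(D-D_I)|+|\nabla(\Phi-\Phi_I)|+\delta|\nabla^2D|+\delta|\nabla^2\Phi|\lesssim\sum_{J\sim I}\beta_J\qquad\text{on }I .
\]
Together with \eqref{eq.pack} and $\big||\nabla D_I|-1\big|\le\beta_I$, this shows that $\nabla D,\nabla\Phi\in\B$ and $|\nabla D|^2\equiv1$.

By \eqref{eq.size}, $D\approx\delta$ and $|\Phi(x)-f(\xi)|\lesssim|x-\xi|$ for $x\in\Omega$ and $\xi\in\Sigma$. Since the gradients are bounded, both functions extend to $C$-Lipschitz functions on $\overline\Omega$ with the stated boundary values.
\end{proof}

\section{An explicit almost $L$-elliptic extension}\label{s.ext}

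Fix $D$ from Lemma \ref{lm.smooth} and put
\[
\nu=\nabla D,\qquad\rho=\big(A\nu\cdot\nu+\big|1-|\nu|^2\big|\big)^{-1}.
\]
Then $\rho\approx1$, $\rho\in\B$ and $\rho A\nu\cdot\nu\equiv1$. For any $b\in\B$, the function $bD$ is $C$-Lipschitz on $\overline\Omega$, vanishes on $\Sigma$, and satisfies
\begin{equation}\label{eq.bD}
\nabla(bD)=b\nu+D\nabla b\equiv b\nu .
\end{equation}

The first lemma says that tangential fields are divergence free modulo $\E$.

\begin{lemma}\label{lm.tan}
Let $T\in\B$ be a vector field with $T\cdot\nu\equiv0$. There is a bounded field $W\equiv T$ with $\dv W=0$ in $\Omega$, which vanishes off the support of $T$.
\end{lemma}

\begin{proof}
Let $\Theta_{ij}=T_i\nu_j-T_j\nu_i\in\B$ and $W_i=\sum_j\partial_j(D\Theta_{ij})$. Since $\Theta$ is antisymmetric, $\dv W=0$ in the sense of distributions. By \eqref{eq.bD}, $W\equiv\Theta\nu=|\nu|^2T-(T\cdot\nu)\nu\equiv T$.
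\end{proof}

We apply it twice: to correct the extension, and to correct the distance.

\begin{lemma}\label{lm.ext}
Let $f$ and $B$ be as in Proposition \ref{prop.local}. Then $f$ has a $C$-Lipschitz extension $v$ to $\overline\Omega$ such that $A\nabla v=W+E$, where $W$ is bounded, $\dv W=0$ and $E\in\E$. Both $v$ and $E$ vanish off $2B$.
\end{lemma}

\begin{proof}
Take $\Phi$ from Lemma \ref{lm.smooth}. Take $\eta\in C_c^\infty(2B)$ equal to $1$ on $B$, with $0\le\eta\le1$ and $|\nabla^k\eta|\lesssim r^{-k}$ for $k=1,2$. Since $|\Phi|\lesssim r$ on $2B$, the function $\Phi_0=\eta\Phi$ is a $C$-Lipschitz extension of $f$, and $\nabla\Phi_0\in\B$ by \eqref{eq.cutoff}. Define
\[
b=\rho\,A\nabla\Phi_0\cdot\nu\in\B,\qquad v=\Phi_0-bD .
\]
By \eqref{eq.bD}, $A\nabla v\equiv T:=A\nabla\Phi_0-bA\nu\in\B$. Moreover
\[
T\cdot\nu=(A\nabla\Phi_0\cdot\nu)(1-\rho A\nu\cdot\nu)\equiv0 .
\]
Now apply Lemma \ref{lm.tan}.
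\end{proof}

\begin{lemma}\label{lm.Psi}
The function $\Psi=\rho D\approx\delta$ satisfies $A\nabla\Psi\equiv V$, where $V$ is a bounded field and $\dv V$ is a function for which $|\dv V|\,dx$ is a Carleson measure.
\end{lemma}

\begin{proof}
By \eqref{eq.bD}, $A\nabla\Psi\equiv T+\nu$, where $T=\rho A\nu-\nu\in\B$ and $T\cdot\nu\equiv0$. Lemma \ref{lm.tan} takes care of $T$. For $\nu$, set
\[
X=(\Delta D)\nu-(\nabla^2D)\nu,\qquad Z=\tfrac12(3-|\nu|^2)\nu-DX .
\]
Then $Z\equiv\nu$. The third derivatives in $\dv X$ cancel, leaving the classical identity $\dv X=(\Delta D)^2-|\nabla^2D|^2$. Also
\begin{align*}
\dv\big(\tfrac12(3-|\nu|^2)\nu\big)&=\tfrac12(3-|\nu|^2)\Delta D-(\nabla^2D)\nu\cdot\nu,\\
\nu\cdot X&=|\nu|^2\Delta D-(\nabla^2D)\nu\cdot\nu .
\end{align*}
Therefore
\[
\dv Z=\tfrac32(1-|\nu|^2)\Delta D-D\big((\Delta D)^2-|\nabla^2D|^2\big).
\]
So $|\dv Z|\lesssim\delta^{-1}\big((1-|\nu|^2)^2+|\delta\nabla^2D|^2\big)$, which is the density of a Carleson measure. Take $V=W+Z$, where $W\equiv T$ is given by Lemma \ref{lm.tan}.
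\end{proof}

\section{Proof of Proposition \ref{prop.local}}\label{s.local}

Let $v,W,E$ be as in Lemma \ref{lm.ext}. Both $w$ and $u_f-v$ lie in $W_0^{1,2}(\Omega)$. Using $L^*w=H$, then $Lu_f=0$, then $\dv W=0$, we find
\begin{equation}\label{eq.identity}
\int H(u_f-v)=\int A\nabla(u_f-v)\cdot\nabla w=-\int A\nabla v\cdot\nabla w=-\int_{2B}E\cdot\nabla w .
\end{equation}

Since $H\ge0$, we have $w\ge0$. Fix $\ep>0$, and put $z=w+\ep$ and $s=2-q\in(0,1)$. Take $\eta\in C_c^\infty(4B)$ equal to $1$ on $2B$, with $0\le\eta\le1$ and $|\nabla\eta|\lesssim1/r$. We claim that the finite quantity
\[
J=\int z^{s-2}|\nabla w|^2\,\Psi\eta^2\,dx
\]
satisfies
\begin{equation}\label{eq.J}
J\lesssim\int_{\Sigma\cap CB}(\N z)^s\,d\sigma .
\end{equation}

Test $L^*w=H\ge0$ with the nonnegative function $z^{s-1}\Psi\eta^2\in W_0^{1,2}(\Omega)$. By ellipticity,
\[
\lambda(1-s)J\le\int z^{s-1}\nabla w\cdot A\nabla(\Psi\eta^2)\,dx .
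\]
By Lemma \ref{lm.Psi} and \eqref{eq.cutoff}, $A\nabla(\Psi\eta^2)=\eta^2V+\eta E'$, where $E'\in\E$ vanishes off $4B$. Moreover $|\dv(\eta^2V)|\,dx$ is a Carleson measure carried by $4B$.

The function $z^s-\ep^s\in W^{1,2}_0(\Omega)$ is continuous, lies between $0$ and $z^s$, and vanishes on $\Sigma$. Approximating it by the compactly supported functions $(z^s-\ep^s-t)_+$ as $t\downarrow0$, we may integrate by parts:
\[
\int z^{s-1}\nabla w\cdot\eta^2V=-\frac1s\int(z^s-\ep^s)\dv(\eta^2V)\le\frac1s\int_{4B}z^s\,|\dv(\eta^2V)| .
\]
For the other term, the Cauchy--Schwarz inequality and $\Psi\approx\delta$ give
\[
\int z^{s-1}|\nabla w|\,\eta|E'|\lesssim J^{1/2}\Big(\int_{4B}z^s\,\frac{|E'|^2}\delta\Big)^{1/2}.
\]
Apply \eqref{eq.carleson} to both right-hand sides and absorb $J^{1/2}$. This proves \eqref{eq.J}.

Finally, recall that $s+q=2$ and $s<q$. By the Cauchy--Schwarz inequality, \eqref{eq.J}, \eqref{eq.carleson} and H\"older's inequality,
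\begin{align*}
\int_{2B}|E||\nabla w|&\lesssim J^{1/2}\Big(\int_{2B}z^q\,\frac{|E|^2}\delta\Big)^{1/2}\\
&\lesssim\Big(\int_{\Sigma\cap CB}(\N z)^s\,d\sigma\Big)^{1/2}\Big(\int_{\Sigma\cap CB}(\N z)^q\,d\sigma\Big)^{1/2}\\
&\lesssim r^n\Big(r^{-n}\int_{\Sigma\cap CB}(\N z)^q\,d\sigma\Big)^{1/q}.
\end{align*}
Let $\ep\to0$ and use \eqref{eq.identity}. This proves Proposition \ref{prop.local}, and with it Theorem \ref{thm.reg}.\hfill$\square$

\begin{remark}
The DKP condition enters only in Section \ref{s.ext}, through $A\in\B$. Suppose merely that $A\equiv A_0$ for some uniformly elliptic $A_0\in\B$, and carry out that section with $A_0$. Since $\nabla v$ and $\nabla\Psi$ are bounded, Lemmas \ref{lm.ext} and \ref{lm.Psi} hold for $A$ as well. So Theorem \ref{thm.reg} remains true, with the same exponent $p$, under this weak DKP condition. For the half-space, compare \cite{Fen}.
\end{remark}

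\end{document}
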